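# The computable functional calculus beyond normal elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eagle and McNicholl proved that a normal computable element of a computably presented C\*-algebra has computably compact spectrum and a computable continuous functional calculus. We prove this in every computably presented Banach algebra, for every computable element that has a continuous functional calculus. More generally, a calculus that is bounded only on functions with a given computable modulus of continuity $\omega$ is automatically computable if and only if $\int_0^1\omega(t)^2t^{-2}\,dt=\infty$. We also determine exactly which sets are spectra of computable elements, and show that every infinite-dimensional simple unital computably presented C\*-algebra has a computable element with noncomputable spectral radius.

## 1. Introduction

### Conventions

Banach algebras are complex and unital, with $\|1\|=1$.

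A *presentation* $A^\#$ of $A$ is a sequence of special points whose *rational points* are dense. These are the $\mathbb Q(i)$-polynomials without constant term in the special points. For C\*-algebras one uses $*$-polynomials, so a C\*-presentation is in particular a Banach algebra presentation. The presentation is *computable* if the norms of rational points are uniformly computable. It is *c.e.* if these norms are uniformly right-c.e., that is, computably approximable from above. A point is *computable* if from $k$ one can compute a rational point within $2^{-k}$ of it.

A nonempty compact set $K\subset\mathbb C$ is *co-c.e.* if its complement is the union of a computable sequence of rational open discs. It is *computably compact* if, in addition, the set of rational open discs meeting $K$ is c.e. Equivalently, $K$ can be computed to any precision in the Hausdorff metric $d_H$.

### Previous results

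Extending work of Brattka and Dillhage [2] on Hilbert space operators, Eagle and McNicholl proved the following.

**Theorem** ([6]). *Let $A^\#$ be a computable presentation of a C\*-algebra with computable unit, and let $a$ be a normal computable point. Then $\sigma(a)$ is computably compact, and the continuous functional calculus $C(\sigma(a))\to A^\#$ is computable.*

Cisneros and Eagle [4, Proposition 6.1] have since shown that the unit of a c.e. presented C\*-algebra is always computable, so that hypothesis can be dropped. This is the strongest version known to me. It depends on normality and on the involution, which supplies the image $a^*$ of $\bar z$. For general Banach algebra elements, Hansen and Nevanlinna [10] study approximation of spectra by limiting procedures.

### New results

A *calculus* for $a\in A$ is a unital homomorphism $\Phi:\mathbb C[z,\bar z]\to A$ with $\Phi(z)=a$. A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. For a square $Q=[-R,R]^2\subset\mathbb C$, put
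$$\|f\|_\omega=\sup_Q|f|+\sup_{z\ne z'\in Q}\frac{|f(z)-f(z')|}{\omega(|z-z'|)} .$$
We call $\Phi$

- *smooth* if $\|\Phi(p)\|\le M\|p\|_{C^m(Q)}$ for some $M,m,Q$ and all $p$;
- *$\omega$-bounded* if $\|\Phi(p)\|\le M\|p\|_\omega$ for some $M,Q$ and all $p$;
- *computable* if $\Phi(p)$ is a computable point, uniformly in $p\in\mathbb Q(i)[z,\bar z]$.

An $\omega$-bounded calculus is smooth, with $m=1$. If a computable calculus is bounded for some seminorm on polynomials, its extension to the completion is a computable map.

**Theorem A.** *Consider the condition*
$$\int_0^1\frac{\omega(t)^2}{t^2}\,dt=\infty. \tag{D}$$

1. *In a computable presentation of a Banach algebra, every computable point with a smooth calculus has computably compact spectrum.*
2. *Let $\omega$ be a computable modulus satisfying (D). In a c.e. presentation of a Banach algebra, every $\omega$-bounded calculus for a computable point is computable.*
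3. *There is a computable point of a computably presented C\*-algebra that has exactly one smooth calculus. This calculus is $\omega$-bounded for every modulus that fails (D), and it is not computable.*

Thus a Hölder calculus of exponent $\alpha\in(0,1]$ is automatically computable exactly when $\alpha\le\frac12$. A special case is the theorem of [6] without the C\*-structure, normality, or the hypothesis on the unit.

**Corollary.** *Let $a$ be a computable point of a computable presentation $A^\#$ of a Banach algebra. Suppose that $\Phi:C(\sigma(a))\to A$ is a bounded unital homomorphism with $\Phi(z)=a$. Then $\sigma(a)$ is computably compact, the presentation of $C(\sigma(a))$ by $1,z,\bar z$ is computable, and $\Phi$ is a computable map.*

Indeed, $\Phi$ is $\omega$-bounded for $\omega(t)=\sqrt t$, and the maximum of $|p|$ over a computably compact set is computable.

The next theorem makes no assumption on the element beyond computability. A *figure* is a nonempty finite union of closed, nondegenerate, axis-parallel squares with rational vertices. The Cuntz algebra $\mathcal O_2$ carries the presentation by its generating isometries. This presentation is computable [7], and all computable presentations of $\mathcal O_2$ are computably isomorphic [5].

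**Theorem B.** *For a nonempty compact set $K\subset\mathbb C$, the following are equivalent.*

- *(a) $K$ is the spectrum of a computable point of some computably presented Banach algebra.*
- *(b) $K$ is the spectrum of a computable point of $\mathcal O_2$.*
- *(c) $K=\bigcap_nK_n$ for a computable sequence of figures $K_0\supseteq K_1\supseteq\cdots$ such that every component of every $K_n$ meets $K$.*

*A totally disconnected set satisfying these conditions is computably compact. Every connected co-c.e. compact set satisfies them.*

**Theorem C.** *In any computable presentation of an infinite-dimensional simple unital C\*-algebra, the spectral radii of the computable points are exactly the nonnegative right-c.e. reals. Hence a simple unital computably presented C\*-algebra is a matrix algebra if and only if all its computable points have computably compact spectrum.*

## 2. Spectra of elements with a smooth calculus

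The first assertion of the following lemma is, for C\*-algebras, the result of [4] mentioned above.

**Lemma 1.** *Let $A^\#$ be c.e. Then $1$ is a computable point. Invertibility of computable points is semidecidable, and their inverses are uniformly computable.*

*Uniformly in a computable point $a$, one can enumerate pairs $(U,B)$ such that the $U$ are rational open discs with union $\mathbb C\setminus\sigma(a)$ and $\|(a-\lambda)^{-1}\|\le B$ on $U$. In particular, $\sigma(a)$ is co-c.e.*

*Proof.* Fix a rational point $u$ with $\|1-u\|<\frac12$. Then $1-(1-u)^n$ is a rational point within $2^{-n}$ of $1$.

A point $x$ is invertible if and only if some rational $y$ satisfies $\|1-xy\|<\frac12$ and $\|1-yx\|<\frac12$. In that case $x^{-1}=y\sum_{n\ge0}(1-xy)^n$.

For each rational $c\notin\sigma(a)$ and each rational $B>2\|(a-c)^{-1}\|$, list the disc of radius $1/B$ about $c$ together with $B$. The Neumann series gives the bound. By continuity of the resolvent, these discs cover $\mathbb C\setminus\sigma(a)$. ∎

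Consequently, a calculus for a computable point is computable if and only if $\Phi(\bar z)$ is a computable point.

**Proof of Theorem A(1).** We combine the classical support argument for generalized scalar operators with the use of resolvent bounds as in [3].

Polynomials are dense in $C^m(Q)$, so $\Phi$ extends to a homomorphism on $C^\infty(\mathbb C)$ with the same bound. Put
$$\mu(\lambda)=\inf_{x\ne0}\frac{\|(a-\lambda)x\|}{\|x\|},\qquad Z=\{\lambda:\mu(\lambda)=0\}\subseteq\sigma(a).$$
The function $\mu$ is 1-Lipschitz.

If $f$ is supported within distance $r$ of $\lambda$, where $0<r<\mu(\lambda)$, then
$$\mu(\lambda)^n\|\Phi(f)\|\le\|\Phi((z-\lambda)^nf)\|=O(n^mr^n),$$
so $\Phi(f)=0$. By a partition of unity, $\Phi$ annihilates every $f$ that vanishes near $Z$. In particular $Z\neq\emptyset$.

Fix a smooth function $\chi$ that equals $1$ near $0$ and is supported in $|z|\le\frac12$. For $\lambda\notin Z$ let $\delta=\min(1,\operatorname{dist}(\lambda,Z))$ and
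$$h(z)=\frac{1-\chi((z-\lambda)/\delta)}{z-\lambda}.$$
Then $\Phi(h)=(a-\lambda)^{-1}$ and $\|h\|_{C^m}=O(\delta^{-m-1})$. Hence $Z=\sigma(a)$, and for some rational $c>0$,
$$c\min(1,\operatorname{dist}(\lambda,\sigma(a)))^{m+1}\le\mu(\lambda)\le\operatorname{dist}(\lambda,\sigma(a)).$$

It follows that a rational open disc meets $\sigma(a)$ if and only if it contains a rational disc, with centre $\lambda$ and radius $\varepsilon<1$, such that $\|(a-\lambda)x\|<c\varepsilon^{m+1}\|x\|$ for some rational point $x$. This condition is c.e. Lemma 1 completes the proof. ∎

## 3. Automatic computability

We first show that (D) forces uniqueness of the calculus, and then turn uniqueness into an algorithm.

The uniqueness proof starts from Rosenblum's proof of Fuglede's theorem [15]. When $\omega(t)/\sqrt t\to\infty$ as $t\to0$, uniqueness also follows from the theorem of Gorin and Karakhanyan [9]. To reach the exact condition we use lacunary series. This is suggested by the result of Bade, Curtis and Dales [1] that $\mathrm{lip}_\alpha(\mathbb T)$ is weakly amenable exactly when $\alpha\le\frac12$.

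Put
$$c_k=\omega(2^{-k}),\qquad \gamma_k=2^{k/2}c_k,\qquad e_w(z)=\exp(w\bar z-\bar wz).$$
Since $\omega(t)$ is nondecreasing and $\omega(t)/t$ is nonincreasing, (D) is equivalent to $\sum_k\gamma_k^2=\infty$. It also implies that $\omega(t)/t\to\infty$ as $t\to0$. We have $|e_w|=1$ and
$$|e_w(z)-e_w(z')|\le2\min(1,|w||z-z'|). \tag{1}$$

**Lemma 2.** *There is a constant $C$, depending only on $\omega$, with the following property. For every $n$ there is $S\subseteq\{0,\dots,n\}$ such that, for all choices of signs,*
$$\sum_{j=0}^n\gamma_j^2\le C\sum_{k\in S}\gamma_k^2,\qquad \Big\|\sum_{k\in S}\pm c_ke_{2^k}\Big\|_\omega\le C .$$

*Proof.* Let $S$ consist of those $k\le n$ with $\gamma_l\le2^{|l-k|/4}\gamma_k$ for all $l\le n$. Given $j\le n$, choose $k\le n$ maximizing $2^{-|j-k|/4}\gamma_k$. The triangle inequality gives $k\in S$, and $\gamma_j\le2^{-|j-k|/4}\gamma_k$. Squaring and summing gives the first estimate.

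For $k<l$ in $S$ we have
$$c_l\le2^{-(l-k)/4}c_k,\qquad 2^kc_k\le2^{-(l-k)/4}\,2^lc_l. \tag{2}$$
So the signed sum $f$ satisfies $\sup|f|\le C\omega(1)$. With $t=|z-z'|$, (1) gives
$$|f(z)-f(z')|\le2\sum_{k\in S,\ 2^{-k}\ge t}t\,2^kc_k+2\sum_{k\in S,\ 2^{-k}<t}c_k .$$
Each summand is at most $\omega(t)$. By (2), each sum is at most an absolute constant times its largest term. ∎

**Proposition 3.** *If $\omega$ satisfies (D), then an element $a$ of a Banach algebra has at most one $\omega$-bounded calculus.*

*Proof.* Let $\Phi,\Phi'$ be two such calculi. We may assume that they have the same $M$ and $Q$, and we extend them to smooth functions. Put $b=\Phi(\bar z)$, $b'=\Phi'(\bar z)$ and $d=b-b'$. Both $b$ and $b'$ commute with $a$.

By (1), $\|e_w\|_\omega\le1+2/\omega(1/|w|)=o(|w|)$ as $|w|\to\infty$. Hence the entire function
$$w\mapsto e^{wb}e^{-wb'}=\Phi(e_w)\Phi'(e_{-w})$$
is $o(|w|^2)$. By Liouville's theorem it equals $1+wd$. Multiplying on the right by $\Phi'(e_w)$ gives
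$$\Phi(e_w)-\Phi'(e_w)=w\,d\,\Phi'(e_w).$$

Take $S$ from Lemma 2 and $f=\sum_{k\in S}\varepsilon_kc_ke_{2^k}$ with $\varepsilon_k=\pm1$. Then
$$(\Phi(f)-\Phi'(f))\,\Phi'(\bar f)=\sum_{k,l\in S}\varepsilon_k\varepsilon_l\,c_kc_l\,2^k\,d\,\Phi'(e_{2^k-2^l}).$$
The left side has norm at most $2M^2C^2$. The average of the right side over all signs is $\big(\sum_{k\in S}\gamma_k^2\big)d$. Thus $\|d\|\sum_{j\le n}\gamma_j^2\le2M^2C^3$ for every $n$, and (D) forces $d=0$. ∎

Extracting an algorithm from a uniqueness theorem is a familiar principle; see [13]. No compactness is available in $A$, so we use the fact that Proposition 3 holds in every Banach algebra.

**Proof of Theorem A(2).** Let $\Phi$ be an $\omega$-bounded calculus for the computable point $a$. Take $M$ and $Q$ rational, and put $b=\Phi(\bar z)$.

*Step 1. The norm $\|p\|_\omega$ is computable for rational polynomials $p$.* For rational $\delta>0$, replace the denominator in its definition by $\omega(\max(\delta,|z-z'|))$. The resulting quantity is computable. It differs from $\|p\|_\omega$ by at most $L\delta/\omega(\delta)$, where $L$ is a computable Lipschitz bound for $p$ on $Q$. This error bound is computable and tends to $0$.

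*Step 2. Finite certificates of uniqueness.* Call a pair $(p,r)$ *admissible* if $p(X,Y)$ is a noncommutative polynomial over $\mathbb Q(i)$ and $r$ is a rational with $r>M\|p(z,\bar z)\|_\omega$. By Step 1, the admissible pairs form a c.e. set.

A *certificate* for an element $q$ of the free unital algebra $\mathbb Q(i)\langle X,Y,Y'\rangle$ is a finite identity
$$q=\sum_i\lambda_i\prod_jp_{ij}(X,Y_{ij}),\qquad \lambda_i\in\mathbb Q(i),\quad Y_{ij}\in\{Y,Y'\},$$
together with rationals $r_{ij}$ such that each $(p_{ij},r_{ij})$ is admissible. Empty products are allowed. Its *cost* is $\sum_i|\lambda_i|\prod_jr_{ij}$.

Let $\nu(q)$ be the infimum of the costs of certificates for $q$. This is a finite submultiplicative seminorm with $\nu(1)\le1$. Its Hausdorff completion is either zero or a complex Banach algebra with $\|1\|=1$. In this completion,
$$\|p(X,Y)\|,\ \|p(X,Y')\|\le M\|p(z,\bar z)\|_\omega\quad\text{for all }p.$$
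In particular $X$ commutes with $Y$ and with $Y'$, and each of $Y,Y'$ defines an $\omega$-bounded calculus for $X$. By Proposition 3, $\nu(Y-Y')=0$.

*Step 3. The algorithm.* Given $k$, search for a certificate for $Y-Y'$ of cost less than $2^{-k}$. Then search for a rational point $y$ with $\|p_{ij}(a,y)\|<r_{ij}$ for the finitely many pairs in that certificate.

These conditions on $y$ are semidecidable and open, and $b$ satisfies them. So the second search also terminates. Substituting $(X,Y,Y')=(a,b,y)$ in the certificate gives $\|b-y\|<2^{-k}$. ∎

## 4. Sharpness: proof of Theorem A(3)

The construction discretizes a vector field on the 2-torus that annihilates a function but not its complex conjugate. We regard the vector field as a bounded map between the Sobolev spaces $H^{1/2}$ and $H^{-1/2}$.

In this section $Q=[-1,1]^2$, and $\omega$ is any modulus with $\sum\gamma_k^2<\infty$. Constants $C$ depend only on $\omega$. Note that $\omega(t)\le C\sqrt t$ on $[0,1]$. The objects we construct do not depend on $\omega$.

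### 4.1. The matrices

Let $\ell\ge4$ and $N=2^\ell$. Represent $n\in(\mathbb Z/N)^2$ with $-N/2<n_j\le N/2$, and put $|n|=|n_1|+|n_2|$. Let $H_\ell$ be the Hilbert space with orthonormal basis $(\delta_n)$, and let $u_1,u_2$ be the two cyclic shifts on it. Define
$$x_j=\tfrac12(u_j+u_j^*),\qquad s_j=\tfrac12(u_j-u_j^*),\qquad Z=x_1+ix_2,\qquad W\delta_n=(1+|n|)^{1/2}\delta_n .$$
Then $Z$ is normal, with spectrum in $Q$.

**Lemma 4.** $\|Wf(Z)W^{-1}\|\le C\|f\|_\omega$ *and* $\|W^{-1}f(Z)W\|\le C\|f\|_\omega$.

*Proof.* For $j=1,2$ and $1\le k\le\ell$, let $\tau_{jk}\delta_n=e^{2\pi in_j/2^k}\delta_n$. For integers $|m|\le N/2$,
$$\sum_{k=1}^\ell2^k|1-e^{2\pi im/2^k}|^2\asymp|m|$$
with absolute constants. For the upper bound use $|1-e^{it}|\le\min(2,|t|)$. For the lower bound, when $m\neq0$, use the term with $2^{k-2}<|m|\le2^{k-1}$. Therefore
$$\|W\xi\|^2\asymp\|\xi\|^2+\sum_{j,k}2^k\|(1-\tau_{jk})\xi\|^2. \tag{3}$$

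Conjugation by $\tau_{jk}$ multiplies $u_j$ by $e^{2\pi i/2^k}$ and fixes the other shift. So $Z$ and $\tau_{jk}Z\tau_{jk}^*$ are commuting normal matrices with spectra in $Q$, at distance at most $2\pi2^{-k}$. For $F=f(Z)$ this gives $\|[\tau_{jk},F]\|\le2\pi\omega(2^{-k})\|f\|_\omega$. Hence
$$\|(1-\tau_{jk})F\xi\|\le\|f\|_\omega\big(\|(1-\tau_{jk})\xi\|+2\pi\omega(2^{-k})\|\xi\|\big).$$
By (3) and $\sum\gamma_k^2<\infty$, we get $\|WF\xi\|\le C\|f\|_\omega\|W\xi\|$. The second inequality follows by applying the first to $\bar f$ and taking adjoints. ∎

Let $\theta(m)=\operatorname{sgn}(m)\min(|m|,N/2-|m|)$, which is a 1-Lipschitz function on $\mathbb Z/N$. Put
$$D_j\delta_n=\theta(n_j)\delta_n,\qquad V=s_2D_1+is_1D_2 .$$

**Lemma 5.** *We have*
$$\|W^{-1}VW^{-1}\|\le2,\qquad \|W^{-1}[V,Z]W^{-1}\|\le4N^{-1/2},\qquad \tfrac12\le\|W^{-1}[V,Z^*]W^{-1}\|\le2 .$$

*Proof.* The first operator is a sum of four weighted shifts whose weights have modulus at most $\frac12$.

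Next, $\|[D_j,x_j]\|\le1$, and $[D_j,x_j]\delta_n=s_j\delta_n$ when $|n|<N/4$. Moreover,
$$[V,Z]=s_2[D_1,x_1]-s_1[D_2,x_2],\qquad [V,Z^*]=s_2[D_1,x_1]+s_1[D_2,x_2].$$
Both commutators have norm at most $2$. The first annihilates $\delta_n$ for $|n|<N/4$, which gives the second estimate. Finally, $[V,Z^*]\delta_0=2s_1s_2\delta_0$ is a unit vector supported on $|n|=2$. So the last norm is at least $3^{-1/2}$. ∎

For $0\le t\le1$, define operators on $H_\ell\oplus H_\ell$ by
$$S_{\ell,t}=\begin{pmatrix}W^{-1}&0\\0&W\end{pmatrix}\begin{pmatrix}1&tV\\0&1\end{pmatrix},$$
$$\Psi_{\ell,t}(f)=S_{\ell,t}\,f(Z\oplus Z)\,S_{\ell,t}^{-1}=\begin{pmatrix}W^{-1}f(Z)W&tW^{-1}[V,f(Z)]W^{-1}\\0&Wf(Z)W^{-1}\end{pmatrix}.$$
For any $F$,
$$W^{-1}[V,F]W^{-1}=(W^{-1}VW^{-1})(WFW^{-1})-(W^{-1}FW)(W^{-1}VW^{-1}).$$
So Lemmas 4 and 5 give, uniformly in $\ell$ and $t$,
$$\|\Psi_{\ell,t}(f)\|\le C\|f\|_\omega. \tag{4}$$

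### 4.2. The algebra

Let $P$ be the projection onto $\mathbb C\delta_0$. Let $A\subset\prod_{\ell\ge4}M_2\otimes B(H_\ell)$ be the C\*-algebra generated by the following special points:

- the sequences given in each coordinate by $1\otimes u_1$, $1\otimes u_2$ and $1\otimes P$;
- the constant sequences given by the matrix units of $M_2\otimes1$;
- the matrix units of each individual coordinate.

The algebra $A$ contains all null sequences.

**Lemma 6.** *This presentation is computable. The sequences $a^0=(\Psi_{\ell,0}(z))_\ell$ and $b^0=(\Psi_{\ell,0}(\bar z))_\ell$ are computable points of it.*

*Proof.* Write $u^k=u_1^{k_1}u_2^{k_2}$. Given a rational point $T$, we can compute $d$, $\ell_0$ and rational $2\times2$ matrices $E_k,E_{m,n}$ such that, for $\ell\ge\ell_0$,
$$T_\ell=\sum_{|k|\le d}E_k\otimes u^k+\sum_{|m|,|n|\le d}E_{m,n}\otimes u^mPu^{-n}. \tag{5}$$
View $T_\ell$ as a matrix indexed by $(\mathbb Z/N)^2$ with $2\times2$ entries. Only its diagonals with $|k|\le2d$ can be nonzero, and its entries have a computable bound independent of $\ell$.

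Let $R>2d$ be a power of $2$, and suppose $\ell\ge\ell_0$ and $N\ge4R$. Let $\beta_R$ be the largest norm of a compression of $T_\ell$ to an $R\times R$ box. By (5), the set of matrices arising as such compressions does not depend on $\ell$.

Tile $(\mathbb Z/N)^2$ by a grid of such boxes, take the block-diagonal part of $T_\ell$, and average over the $R^2$ translates of the grid. The average has norm at most $\beta_R$. It is obtained from $T_\ell$ by multiplying the $k$th diagonal by $(1-|k_1|/R)(1-|k_2|/R)$. Therefore
$$\beta_R\le\|T_\ell\|\le\beta_R+C_T/R,$$
with $C_T$ computable from $T$. Thus $\|T_\ell\|$ converges at a computable rate, and $\|T\|=\sup_\ell\|T_\ell\|$ is computable.

The entries of $a^0$ and $b^0$ are linear combinations of the operators $W^{\pm1}uW^{\mp1}$ with $u\in\{u_j,u_j^*\}$. The difference $W^{\pm1}uW^{\mp1}-u$ is a weighted shift whose weight at $n\ne0$ has modulus at most $1/|n|$. Discarding the weights with $|n|>R$ changes it by at most $1/R$. For all $N>2R+2$, what remains is one fixed computable linear combination of operators $u^mPu^{-n}$. The finitely many other coordinates can be corrected using their matrix units. ∎

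### 4.3. The element

Let $h:\{4,5,\dots\}\to\mathbb N$ be a computable injection whose range is the halting set. Put $t_\ell=2^{-h(\ell)}$. Then $t_\ell\to0$. There is no computable rate of convergence, since such a rate would decide the range of $h$.

Write $S_\ell=S_{\ell,t_\ell}$, and compute a rational $\eta_\ell\in(0,1)$ with
$$\|S_\ell\|\,\|S_\ell^{-1}\|\sqrt{\eta_\ell}\le2^{-\ell}.$$
In the Fourier basis, $Z\oplus Z$ is diagonal with computable entries. Effectively move each entry by less than $\eta_\ell$, so that the entries become pairwise distinct rational points of $Q$. Call the resulting normal matrix $Z'_\ell$, and put
$$\Phi(p)=\big(S_\ell\,p(Z'_\ell)\,S_\ell^{-1}\big)_\ell,\qquad a=\Phi(z),\qquad b=\Phi(\bar z).$$

Since $\omega(\eta_\ell)\le C\sqrt{\eta_\ell}$, the $\ell$th coordinate of $\Phi(p)$ is within $C\|p\|_\omega$ of $\Psi_{\ell,t_\ell}(p)$. By (4), $\|\Phi(p)\|\le C\|p\|_\omega$. For $p=z$ and $p=\bar z$ the difference is at most $2^{-\ell}$. Lemma 5 now gives
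$$\|a_\ell-a^0_\ell\|\le5\cdot2^{-\ell/2},\qquad \tfrac12t_\ell-2^{-\ell}\le\|b_\ell-b^0_\ell\|\le2t_\ell+2^{-\ell}. \tag{6}$$
The matrices $a_\ell$ are uniformly computable. So by Lemma 6 and (6), $a$ is a computable point and $b\in A$. Thus $\Phi$ is an $\omega$-bounded calculus for $a$ in $A$.

*The calculus is not computable.* Suppose $b$ were computable. Then the tail norms $\sup_{\ell>m}\|b_\ell-b^0_\ell\|$ would be computable uniformly in $m$. They decrease to $0$, so a search would give a computable rate of convergence. By (6), we would get a computable rate for $t_\ell\to0$, a contradiction.

*It is the only smooth calculus.* Let $\Phi'$ be a smooth calculus for $a$, and put $b'=\Phi'(\bar z)$. Each $a_\ell$ has distinct eigenvalues and commutes with $b'_\ell$. Hence $a_\ell\xi=\lambda\xi$, with $\xi\ne0$, implies $b'_\ell\xi=\mu\xi$ for some $\mu$.

The norm of $\Phi'(e_w)$ grows at most polynomially in $|w|$. So the same is true of
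$$|e^{w\mu-\bar w\lambda}|=e^{\operatorname{Re}(w(\mu-\bar\lambda))}.$$
This forces $\mu=\bar\lambda$. Therefore $b'=b$, and Theorem A(3) is proved. ∎

## 5. The spectra of computable elements: proof of Theorem B

The implication (b)⇒(a) is immediate.

For a co-c.e. compact set $K$, fix a square with integer vertices that contains $K$. Let $F_n$ be the union of its closed dyadic subsquares of side $2^{-n}$ that are not contained in any one of the first $n$ discs enumerating $\mathbb C\setminus K$. Then $(F_n)$ is a computable decreasing sequence of figures with intersection $K$.

### (a)⇒(c)

By Lemma 1, $K=\sigma(a)$ is co-c.e. For a component $G$ of $F_n$, let $\Gamma$ be the oriented boundary of its $2^{-n-2}$-neighbourhood in the maximum norm. This contour misses $F_n$ and surrounds only the component $G$.

By Lemma 1, compactness of $\Gamma$, and the resolvent identity, the resolvent is computable and effectively uniformly continuous on $\Gamma$. So the Riesz idempotent
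$$e_G=\frac1{2\pi i}\int_\Gamma(\lambda-a)^{-1}\,d\lambda$$
is computable, uniformly in $n$ and $G$. It is $0$ if $G\cap K=\emptyset$, and otherwise it has norm at least $1$. We can therefore decide whether $G$ meets $K$. Let $K_n$ be the union of the components of $F_n$ that do. These figures satisfy (c).

### (c)⇒(b)

We need two approximation facts. They belong to the theory of Herrero [11] and Skoufranis [17, 18], and we include proofs. The triangular matrix below goes back to Kahan [12].

**Lemma 7.** *Let $G$ be a connected figure, $\lambda\in G$ and $\varepsilon>0$. There are a matrix $T$ with $\sigma(T)=\{\lambda\}$ and a normal matrix $D$ such that $\|T-D\|<\varepsilon$ and $d_H(\sigma(D),G)<\varepsilon$.*

*Proof.* Let $J$ be the strictly upper triangular $k\times k$ matrix with entries $1/(j-i)$ for $j>i$. Hilbert's inequality gives $\|J-J^*\|\le\pi$. Testing on a constant vector shows that $\rho=\|J+J^*\|\to\infty$ as $k\to\infty$. So $T_k=(2J/\rho)^2$ is nilpotent, $H_k=((J+J^*)/\rho)^2$ is positive of norm $1$, and $\|T_k-H_k\|\to0$.

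Suppose that $0<t<1$ and $\operatorname{dist}(t,\sigma(H_k))>\|T_k-H_k\|$. Then no matrix on the segment from $H_k$ to $T_k$ has an eigenvalue of modulus $t$. This is impossible, because the spectral radius moves continuously from $1$ to $0$ along the segment. Hence $\sigma(H_k)\to[0,1]$ in $d_H$.

Take a path in $G$ that starts at $\lambda$ and passes through an $\varepsilon/2$-net of $G$. Approximating it uniformly gives a polynomial $p$ with $p(0)=\lambda$ and $d_H(p([0,1]),G)<\varepsilon$. Take $T=p(T_k)$ and $D=p(H_k)$ for large $k$. ∎

Let $\mathcal D\cong C(\{1,2\}^{\mathbb N})$ be the diagonal subalgebra of $\mathcal O_2$. It is generated by the range projections of the words in the two isometries.

**Lemma 8.** *Suppose that the spectra of $x,y\in\mathcal D$ are figures $L\supseteq L'$, respectively, and that every component of $L$ meets $L'$. Then $x$ is a limit of elements similar to $y$ in $\mathcal O_2$.*

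*Proof.* Call a finite sum $\sum\lambda_ip_i$ *elementary* if the $p_i$ are orthogonal projections with sum $1$, each Murray–von Neumann equivalent to $1$. Each such projection splits into any finite number of projections equivalent to $1$.

If the spectra of two elementary elements $\sum\lambda_ip_i$ and $\sum\mu_jq_j$ are at Hausdorff distance less than $\varepsilon$, then a unitary conjugate of one is within $\varepsilon$ of the other. To see this, split both families into pieces indexed by the pairs $(i,j)$ with $|\lambda_i-\mu_j|<\varepsilon$, and match the pieces.

By approximation, the same holds for limits of elementary elements. These limits include all elements of $\mathcal D$. Under $\mathcal O_2\cong M_{m+1}(\mathcal O_2)$, they also include $D\oplus y$ for every normal scalar $m\times m$ matrix $D$.

Each component of $L$ contains an interior point of $L'$. Apply Lemma 7 to each component with such a point, and take direct sums. We obtain a matrix $T$ and a normal matrix $D$ with
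$$\|T-D\|<\varepsilon,\qquad d_H(\sigma(D),L)<\varepsilon,\qquad \sigma(T)\subset\operatorname{int}L'.$$
After a small perturbation that preserves these properties, $T$ is similar to a diagonal matrix $E$.

Now $\sigma(E\oplus y)=L'$, so $E\oplus y$ is a limit of unitary conjugates of $y$. Hence $T\oplus y$ is a limit of elements similar to $y$. It is within $\varepsilon$ of $D\oplus y$, and $d_H(\sigma(D\oplus y),L)<\varepsilon$. So a unitary conjugate of $T\oplus y$ is within $2\varepsilon$ of $x$. ∎

Assume (c). Binary expansions give uniformly computable surjections from Cantor space onto the figures $K_n$. So there is a computable sequence $x_n\in\mathcal D$ with $\sigma(x_n)=K_n$.

We construct a computable sequence $(a_n)$ with $a_n$ similar to $x_n$. Start with $a_0=x_0$ and $\delta_{-1}=1$. Given $a_n$, compute a rational $\delta_n\in(0,\delta_{n-1}/2]$ such that
$$\delta_n\|(a_n-\lambda)^{-1}\|<1\quad\text{whenever }\operatorname{dist}(\lambda,K_n)\ge2^{-n}. \tag{7}$$
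To do this, take a closed square so large that the resolvent has norm at most $1$ outside it. Then search for finitely many discs from Lemma 1 which, together with the open $2^{-n}$-neighbourhood of $K_n$, cover that square.

By Lemma 8, $a_n$ is a limit of elements similar to $x_{n+1}$. So a search finds an invertible rational point $g$ such that $a_{n+1}=gx_{n+1}g^{-1}$ satisfies $\|a_{n+1}-a_n\|<\delta_n/2$.

The limit $a=\lim a_n$ is computable, and $\|a-a_n\|\le\delta_n$. By (7), $\sigma(a)$ lies within $2^{-n}$ of $K_n$ for every $n$, so $\sigma(a)\subseteq K$. If $\lambda\in K$, then every $a_n-\lambda$ is noninvertible, and hence so is $a-\lambda$. Thus $\sigma(a)=K$.

### The last two assertions

Suppose $K$ satisfies (c) and is totally disconnected. Let $d_n$ be the largest diameter of a component of $K_n$. Then $d_n\to0$. Otherwise König's lemma gives a nested sequence of components whose intersection is a nondegenerate continuum in $K$. Since $d_n$ is computable and $d_H(K_n,K)\le d_n$, the set $K$ is computably compact. This is an effective counterpart of Newburgh's continuity theorem [14].

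Suppose instead that $K$ is connected and co-c.e. Given $n$, search for $m\ge n$ such that $F_m$ lies in a single component of $F_n$. Such an $m$ exists by compactness. Let $K_n$ be that component. These figures satisfy (c). ∎

**Example.** Let $E\subset[0,1]$ be a nonempty co-c.e. closed set with no computable points. It is totally disconnected and not computably compact, so it is not the spectrum of any computable point of a computably presented Banach algebra. On the other hand,
$$\{x+iy: x,y\in[0,1],\ x\in E\text{ or }y\in E\}$$
is connected and co-c.e. So $\mathcal O_2$ has a computable element whose spectrum contains no computable number.

## 6. Simple C\*-algebras: proof of Theorem C

We place a version of Kakutani's weighted shift inside an effective form of Glimm's halving construction [8]. The related classical result is Shulman's theorem [16] that the spectral radius is discontinuous on every C\*-algebra that is not of type I.

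Let $A$ be simple, unital, infinite-dimensional and computably presented.

**Lemma 9.** *There is a computable sequence $(v_n)_{n\ge0}$ with $\|v_n\|=1$ and $v_n^2=0$, such that $p_n=v_n^*v_n$ satisfies $p_nv_{n+1}=v_{n+1}p_n=v_{n+1}$.*

*Proof.* Suppose we have a nonzero computable $h\ge0$, starting with $h=1$. The hereditary subalgebra $B=\overline{hAh}$ has dimension at least $2$. Otherwise $A$ would contain a projection $e\neq0$ with $eAe=\mathbb Ce$, and a simple unital C\*-algebra with such a projection is finite-dimensional.

So $B$ contains a self-adjoint element $y$ whose positive and negative parts $y_\pm$ are both nonzero. By density we can take $y=hqh$ with $q$ rational and self-adjoint. By simplicity, $y_-q'y_+\ne0$ for some rational $q'$. We find such $q,q'$ by searching. Here and below, functions of self-adjoint elements are computed by polynomial approximation.

Let $x=y_-q'y_+/\|y_-q'y_+\|$. Then $x\in B$ and $x^2=0$. With $g(t)=\max(t,\frac12)^{-1/2}$, put
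$$v=x\,g(x^*x)=g(xx^*)\,x,\qquad h'=(x^*x-\tfrac12)_+ .$$
Then $v\in B$, $v^2=0$ and $h'\ne0$. The element $v^*v=\min(2x^*x,1)$ has norm $1$ and acts as the identity on $\overline{h'Ah'}$. Output $v$ and repeat with $h'$. ∎

Let $B_{-1}=A$ and $B_n=\{x:p_nx=xp_n=x\}$. These are decreasing C\*-subalgebras with $v_n\in B_{n-1}$. Let $X_n$ be the closed ball of radius $2$ in $B_n$. Given a computable sequence $0<\varepsilon_n\le\frac12$, define
$$T_n:X_n\to X_{n-1},\qquad T_n(x)=v_n^*+\varepsilon_nv_nx .$$
Each $T_n$ is $\frac12$-Lipschitz.

For $x\in B_n$ we have $xv_n=0=v_n^*x$. Hence, for $k\ge1$,
$$T_n(x)^{2k}=\varepsilon_n^k\,(x^k+v_nx^kv_n^*).$$
Multiplying on both sides by $p_n$ leaves $\varepsilon_n^kx^k$. So the norm of this element lies between $\varepsilon_n^k\|x^k\|$ and $2\varepsilon_n^k\|x^k\|$. Writing $r$ for the spectral radius, we get $r(T_n(x))^2=\varepsilon_n\,r(x)$. Therefore, for $x\in X_{N-1}$,
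$$r\big(T_0\circ\cdots\circ T_{N-1}(x)\big)=\pi_N\,r(x)^{2^{-N}},\qquad \pi_N=\prod_{n<N}\varepsilon_n^{2^{-n-1}}. \tag{8}$$

The limits $a_N=\lim_mT_N\circ\cdots\circ T_m(0)\in X_{N-1}$ exist, with geometric convergence. In particular $a=a_0$ is computable. Since $a=T_0\circ\cdots\circ T_{N-1}(a_N)$, (8) gives $r(a)\le\pi_N2^{2^{-N}}$.

On the other hand, the elements $T_0\circ\cdots\circ T_{N-1}(p_N)$ converge to $a$ and have spectral radius $\pi_N$. The spectral radius is upper semicontinuous, so $r(a)\ge\lim\pi_N$. Thus $r(a)=\lim\pi_N$.

Let $\alpha>0$ be right-c.e., and take a computable nonincreasing sequence of rationals $\alpha_n\to\alpha$. Put
$$\varepsilon_n=\tfrac12(\alpha_{n+1}/\alpha_n)^{2^{n+1}}.$$
Then $\lim\pi_N=\alpha/(2\alpha_0)$, so the computable point $2\alpha_0a$ has spectral radius $\alpha$. The point $0$ has spectral radius $0$. Conversely, $r(x)=\inf_k\|x^k\|^{1/k}$ is right-c.e. for every computable $x$.

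Finally, there are noncomputable right-c.e. reals, whereas a computably compact spectrum has computable radius. So $A$ has a computable point whose spectrum is not computably compact. In a matrix algebra all spectra are finite, so the spectra of computable points are computably compact by Theorem B. ∎
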